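\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Poincar\'e recurrences that decay faster than escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay rate of Poincar\'e recurrences in a family of smooth
dissipative maps whose leaked version has a hyperbolic chaotic saddle with
more unstable directions than the attractor. For almost every map in the
family, the rate is given by the Kantz-Grassberger formula with an additional
term. It equals the escape rate if and only if the Lyapunov dimensions of the
attractor and of the saddle's stable manifold add up to at least the
dimension of the phase space. Otherwise recurrences decay strictly faster.
Their rate then depends on the dynamics inside the leak, so the conditionally
invariant measure does not determine it. This can happen for leaks of
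arbitrarily small measure.
\end{abstract}

\maketitle

Poincar\'e's theorem guarantees that a typical trajectory returns to any
region of positive measure~\cite{poincare}, and Kac's lemma gives the mean
time it takes~\cite{kac}. Neither says how rare the long recurrences are.
The decay of their distribution has become one of the main diagnostics of
chaos in {\em closed} systems~\cite{CS}.

For {\em open} systems the corresponding question has a classical answer. A
smooth ensemble leaves a hyperbolic saddle at a rate $\gamma_e$ equal to the
sum of the positive Lyapunov exponents minus the entropy~\cite{BR,KG}. The
survivors are described by a conditionally invariant measure
$\mu_c$~\cite{PY}.

Altmann and T\'el joined the two subjects by turning the recurrence region
$I$ into a leak~\cite{AT,RMP}. They showed that recurrence times are the
escape times of a special initial ensemble, and concluded that the recurrence
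rate is always $\gamma_r=\gamma_e=-\ln[1-\mu_c(I)]$. The last step assumes
that the special ensemble escapes like a smooth one, although in a
dissipative system it is singular. Rigorous escape rate formulas are known
for small leaks in systems with Young towers~\cite{BDM,DWY} and for typical
leaks in Anosov maps~\cite{DW}. There the saddle and the natural measure have
the same number of unstable directions. Known anomalies involve irregular
densities~\cite{DY}, the power laws of intermittent maps~\cite{DF}, or
nonuniformly hyperbolic sets~\cite{BBS}. We know of no earlier formula for
$\gamma_r$ when the saddle is hyperbolic but has additional unstable
directions, as happens in attractors with unstable dimension
variability~\cite{UDV}.

This Letter solves that case for a family of smooth maps in any dimension
from two upward. We prove that (i) for almost every map $\gamma_r$ exists and
is given by an explicit variational formula, (ii) $\gamma_r\ge\gamma_e$, with
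equality exactly when a dimension inequality holds, (iii) when the inequality
fails, $\gamma_r$ can be changed without changing the leaked system, and (iv)
a small measure of the leak does not restore the equality.

We work with maps of Kaplan-Yorke type~\cite{KMY},
\begin{equation}\label{eq.map}
M(x,y)=\big(T(x),\;a(x)[y+\varphi(x)]\big),
\end{equation}
where $x\in\mathbb R/\mathbb Z$ and $y\in\mathbb R^d$, $d\ge1$. Adding
$y=\infty$ makes the phase space compact. The circle map $T$ is smooth, with
$T(0)=0$ and $T'>1$. The factor $a>0$ is smooth and $\varphi\in C^r$,
$r\ge1$. The preimages of $0$ cut the circle into $b$ arcs, which assign a
digit to each $x_j$ of an orbit. We write $[w]$ for the arc of points whose
digits begin with the word $w$. Put $\ell=\ln T'$ and $g=\ln a$. A
$T$-invariant measure $m$ has entropy $h(m)$ and exponents
$\lambda(m)=\int\ell\,dm$ and $\chi(m)=\int g\,dm$. The smooth invariant
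probability is $m_0$, and $h(m_0)=\lambda(m_0)$.

We make three assumptions.

(H1) $a<T'$ everywhere, and $\chi(m_0)<0$. Almost all trajectories then
follow one natural measure $\mu$, which has one unstable direction.

(H2) The leak $I$ is open and its complement $K$ is compact. The set
$\Lambda$ of points that never enter $I$ lies in the interior of $K$. Its
projection $X$ on the circle is a mixing subshift of finite type with
positive entropy, $0\notin X$, and $a>1$ on $X$. Thus $\Lambda$ is uniformly
hyperbolic, with $1+d$ unstable directions. We call it the saddle, since it
is the stable manifold of a saddle in the invertible version given below.

(H3) Some compact neighborhood $B$ of $\Lambda$ satisfies
$B\subset M(\mathrm{int}\,B\cap\{a<1\})$. This is the covering property of a
blender~\cite{BD}. Its role is to place $\Lambda$ inside the attractor.

For fixed $T,a,I,X$, the functions $\varphi$ satisfying these assumptions
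form an open set $\mathcal U\subset C^r$. ``Almost every'' is meant in the
sense of prevalence~\cite{HSY}. A Borel set is negligible in this sense if it
has zero Lebesgue measure in every translate of some finite-dimensional space
of perturbations, and countable unions of negligible sets are negligible.

Let $P_r(n)$ be the fraction of recurrence times to $I$ that exceed $n$, and
define $\gamma_r=-\lim n^{-1}\ln P_r(n)$. The escape rate $\gamma_e$ is
defined in the same way from the volume of the points that survive $n$ steps.
Let $\mathcal P(f)=\max_m[h(m)+\int f\,dm]$ be the pressure of $T$, and
$\mathcal P_X$ the same maximum over probabilities on $X$. The escape rate
has the classical form
\begin{equation}\label{eq.ge}
\gamma_e=-\mathcal P_X(-\ell-dg)=\lambda_e+d\chi_e-h_e,
\end{equation}
where the subscript refers to the maximizing measure $m_e$.

Our main result is that {\em for almost every $\varphi\in\mathcal U$ the
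rate $\gamma_r$ exists and}
\begin{equation}\label{eq.main}
\gamma_r=\inf_{m,m'}\Big[\lambda+d\chi-h+\frac{\chi}{\chi'}(\lambda'-h')\Big].
\end{equation}
Here $h,\lambda,\chi$ belong to an invariant probability $m$ on $X$, and
$h',\lambda',-\chi'$ to an invariant probability $m'$ on the circle. The
infimum is over all pairs with $\chi'>0$ and
\begin{equation}\label{eq.con}
h/\chi+h'/\chi'\ge d.
\end{equation}
An equivalent form is
\begin{equation}\label{eq.dual}
\gamma_r=\max_{q,s}\;-\frac1q\,\mathcal P_X\big((s-d)g-q\ell\big),
\end{equation}
over $0<q\le1$ and $s\ge0$ with $\mathcal P(sg-q\ell)\le0$. {\em Moreover,
$\gamma_r\ge\gamma_e$, and}
\begin{equation}\label{eq.crit}
\gamma_r=\gamma_e\iff
\frac{h(m_0)}{|\chi(m_0)|}+\frac{h_e}{\chi_e}\ge d .
\end{equation}

Call the two fractions $D_a$ and $D_s$. As long as they do not exceed $d$,
the Lyapunov dimensions of the attractor and of $\Lambda$ are $1+D_a$ and
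$D_s$~\cite{KMY,HOY}. Criterion~(\ref{eq.crit}) asks that these add up to at
least $1+d$. If they do not, trajectories with a typical past miss the
typical part of $\Lambda$, and a long recurrence requires an atypical past
$m'$. The last term in~(\ref{eq.main}) is the cost of that past. It vanishes
for $m'=m_0$.

An example shows the size of the effect. Take $d=1$ and $T(x)=10x$ mod $1$.
Let $M$ act on $y$ as $4y\pm1$ on the arcs $[1],[3]$, and as
$\frac34y\pm\frac12$ on $[5],[7]$. Extend it smoothly to the other arcs with
$0<a\le4$ and $\chi(m_0)<0$. Take $K=([1]\cup[3])\times[-1,1]$ and
$B=\{|y|\le1\}$. Then $X$ consists of the points with digits $1$ and $3$,
$\Lambda$ lies in $|y|\le1/3$, and (H1)--(H3) hold. Here $\gamma_e=\ln20$ and
$D_s=1/2$. For almost every nearby $\varphi$, Eq.~(\ref{eq.dual}) gives
\[
\gamma_r=\ln10\,\Big[1+\ln2\max_{0\le s\le1/2}
\frac{1-2s}{\mathcal P(sg)}\Big].
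\]
This exceeds $\gamma_e$ exactly when $|\chi(m_0)|>\ln100$. Now let $a$
decrease to zero off the four arcs. For $s>0$ the pressure $\mathcal P(sg)$
decreases to $\ln[2\cdot4^s+2(3/4)^s]\ge\ln4$, so $\gamma_r$ tends to
$\frac32\ln10\approx\ln31.6$. All changes were made {\em inside the leak}.
The leaked map, its saddle and its conditionally invariant measures stay the
same, which establishes (iii).

We begin the proof with some standard estimates. Below, $C$ denotes constants
independent of the lengths of words, and $\asymp$ means equality up to such
factors. Along a two-sided orbit of $T$ define weights by $c_0=1$ and
$c_{j+1}=c_j/a(x_j)$. Iterating~(\ref{eq.map}) gives
\begin{equation}\label{eq.sum}
c_ny_n=c_{-k}y_{-k}+\sum_{j=-k}^{n-1}c_j\varphi(x_j).
\end{equation}
For the two-sided stationary process defined by $m_0$, the weights $c_{-k}$
decay exponentially almost surely. The measure $\mu$ is the law of
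$(x_0,y_0)$ with $y_0=\sum_{j<0}c_j\varphi(x_j)$.

By bounded distortion~\cite{bowen}, a word $w$ has probability
$p(w)\asymp\exp(-\sum\ell)$, with the sum taken along any orbit following
$w$. For Lipschitz $f$, the sum of $\exp(\sum f)$ over words of length $n$ is
$\asymp e^{n\mathcal P(f)}$, and similarly on $X$. Conditioning on $x_0$
changes the probabilities of past digits, and their weights, only by bounded
factors. Hence there is an $R_0$ such that $|y_0|\le R_0$ with conditional
probability at least $1/2$, whatever the value of $x_0$.

Suppose two orbits have the same digits for $-k\le j<n$, where $n\ge0$. Then
$|x_j-x_j'|\le C\delta_j$ with $\delta_j=\exp[-\sum_{i=j}^{n-1}\ell(x_i)]$,
and so $|\ln(c_j/c_j')|\le C\delta_{\max(j,0)}$. By (H1),
$\sigma=\max a/T'<1$, and $c_j\delta_j\le\sigma^{n-j}c_n$ for $0\le j\le n$.
Therefore $c_j\asymp c_j'$ and
\begin{multline}\label{eq.dist}
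|c_jf(x_j)-c_j'f(x_j')|\\
\le C\|f\|_{C^1}\,c_n\times
\begin{cases}\sigma^{n-j},&0\le j<n,\\ \sigma^nc_j,&-k\le j<0,\end{cases}
\end{multline}
with $C$ depending only on $T$ and $a$.

Survival can be expressed through the digits and the final value of $y$. By
compactness, an orbit that survives for a long time stays near $\Lambda$
except during a bounded number of final steps. So there are $n_0$ and $R$
such that survival for $n+n_0$ steps implies
\begin{equation}\label{eq.surv}
\text{the first $n$ digits form a word of $X$, and } |y_n|\le R.
\end{equation}
Conversely, for any $R$, condition~(\ref{eq.surv}) implies survival for
$n-n_1(R)$ steps. To see this, compare with an orbit in $\Lambda$ having the
same $n$ digits. Since $T'>1$, and $a>1$ near $X$, the distance between the
two orbits at time $j$ is exponentially small in $n-j$.

The constants $n_0,R$ are uniform under small changes of $\varphi$. The
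unique bounded orbit over each point of $X$ moves continuously with
$\varphi$. Hence (H2) is an open condition, and so is (H3) by compactness.
The volume of the set~(\ref{eq.surv}) is $\asymp\sum_up(u)c_n^d$, summed over
words $u$ of $X$, which gives~(\ref{eq.ge}).

Let $S(n)$ be the $\mu$-measure of the points that survive $n$ steps.
Invariance of $\mu$ gives the known identity~\cite{HLV}
\[
\mu(I)P_r(n)=S(n)-S(n+1).
\]
Suppose $S(n)=e^{-\gamma n+o(n)}$ with $0<\gamma<\infty$. Since $P_r$ is
nonincreasing, for large $n$ we have
\[
S(n)\ge\mu(I)P_r(n)\ge\frac{S(n)-S(2n)}{n}\ge\frac{S(n)}{2n}.
\]
It is therefore enough to find the decay rate of $S$.

Next we relate the two formulas. Extend $h,\lambda,\chi$ linearly to finite
invariant measures $\nu$ on the circle, and define
\begin{align*}
F&=\lambda(m)+d\chi(m)-h(m)+\lambda(\nu)-h(\nu),\\
G&=\chi(m)+\chi(\nu),\qquad E=h(m)+h(\nu)-d\chi(m).
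\end{align*}
Let $V(G_0,E_0)$ be the infimum of $F$ subject to $G=G_0$ and $E\ge E_0$.
Writing $\nu=(\chi/\chi')m'$ shows that $V_*=V(0,0)$ is the right side
of~(\ref{eq.main}). The function $V$ is convex, and it is nonnegative because
$h\le\lambda$. It is finite everywhere: take for $\nu$ a large multiple of
$m_0$ plus the multiple of $m$ that gives $G=G_0$.

Thus $V$ is continuous and has a subgradient at the origin. Since $V$ is
nondecreasing in $E_0$, the subgradient can be written as $(s/q,(1-q)/q)$
with $0<q\le1$. This means that $qF-sG-(1-q)E\ge qV_*$, or
\begin{multline*}
[q\lambda(m)+(d-s)\chi(m)-h(m)]\\
+[q\lambda(\nu)-s\chi(\nu)-h(\nu)]\ge qV_*
\end{multline*}
for all $m$ and $\nu$. As $\nu$ can be rescaled, the second bracket is never
negative. Hence $\mathcal P(sg-q\ell)\le0$, and $\nu=m_0$ shows that $s\ge0$.
Taking $\nu=0$ shows that the expression in~(\ref{eq.dual}) is at least $V_*$
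for this $(q,s)$.

Two bounds now suffice for both formulas. The decay rate of $S$ must be at
least every value in~(\ref{eq.dual}). It must also be at most every value
in~(\ref{eq.main}) for which~(\ref{eq.con}) is strict. By continuity of $V$,
the latter values have infimum $V_*$.

The first bound uses fractional moments, a device familiar from random
cascades~\cite{KP}. Fix $\varphi_0\in\mathcal U$ and put
$\varphi=\varphi_0+t$, with the constant $t$ in a small ball of $\mathbb R^d$.
Since $\mathcal P(-\ell)=0$ and $\chi(m_0)<0$, we have
$\mathcal P(s_0g-\ell)<0$ for small $s_0>0$. By convexity and continuity of
pressure, we may therefore assume $\mathcal P(sg-q\ell)<0$.

For a word $u$ of $X$ of length $n$, let $r_u<1$ be the value of $c_n$ on a
reference orbit in $X$ following $u$. For an orbit with future digits $u$,
let $k\ge0$ be the largest integer with $c_{-k}\ge r_u/(k+1)^2$, and let $w$
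be its last $k$ past digits. Then $\sum_{j<-k}c_j\le Cr_u$, so $|y_n|\le R$
implies
\[
\Big|\sum_{j=-k}^{n-1}c_j[\varphi_0(x_j)+t]\Big|\le Cr_u.
\]
Replace the orbit by a fixed one with digits $wu$. By~(\ref{eq.dist}) the
error is at most $Cr_u\sum_{j=-k}^{n-1}c_j$. Dividing by this sum of weights,
which is at least $1$, gives $|t-t_{wu}|\le Cr_u$, where $t_{wu}$ does not
depend on $t$. Thus
\[
S(n+n_0)\le C\sum_{u,w}p(w)p(u)\,\mathbf 1\{|t-t_{wu}|\le Cr_u\}.
\]
The sum is restricted to $C(|w|+1)^2c_w/r_u\ge1$, where $c_w$ is a reference
value of $c_{-|w|}$. Raise both sides to the power $q$, use
$(\sum z_i)^q\le\sum z_i^q$, and integrate over $t$. Inserting the $s$th
power of the restriction gives
\begin{multline*}
\int S(n+n_0)^q\,dt\le C\sum_up(u)^qr_u^{d-s}\\
\times\sum_w(|w|+1)^{2s}p(w)^qc_w^s
\le Ce^{n\mathcal P_X((s-d)g-q\ell)}.
\end{multline*}
The sum over $w$ converges because $\mathcal P(sg-q\ell)<0$. Markov's
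inequality and the Borel-Cantelli lemma give the first bound for almost every
$t$.

For the second bound we construct many orbits that come from the attractor
and land on $\Lambda$. We use the transversality method~\cite{PS}, with
finitely many localized perturbations as in prevalence arguments for
dimensions~\cite{HK,GH}. Fix $m,m'$ with strict inequality
in~(\ref{eq.con}). After a small convex perturbation, both have positive
entropy. Choose $0<\epsilon<\min(h,h',\chi/4,\chi'/4)$ so small that
\begin{equation}\label{eq.eps}
\frac{h-\epsilon}{\chi+\epsilon}+\frac{h'-\epsilon}{\chi'+\epsilon}>d.
\end{equation}
The construction has five steps.

(a) We first choose blocks of a large length $N$. On a mixing subshift of
finite type, any invariant measure can be approximated by ergodic ones, both
weakly and in entropy~\cite{EKW}. The Shannon-McMillan and ergodic theorems
then supply at least $e^{N(h-\epsilon/2)}$ words of $X$ with averages of
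$(g,\ell)$ within $\epsilon/2$ of $(\chi,\lambda)$. They also supply
$e^{N(h'-\epsilon/2)}$ unrestricted words with averages within $\epsilon/2$
of $(-\chi',\lambda')$. We take these words of length $N-L-2n_*$, where
$L=\lfloor\sqrt N\rfloor$ and $n_*$ is a length of connecting words in $X$.

A {\em marker} is a word $\xi$ of $X$ of length $L$ that cannot overlap a
shifted copy of itself. There are exponentially many in $L$, since the
lexicographically least rotation of a periodic orbit of least period $L$ is
one. Turn each chosen word $u$ into a block $\xi\zeta u\zeta'$ with
$|\zeta|=|\zeta'|=n_*$. In the first family, choose $\zeta,\zeta'$ so that
$\xi\zeta u\zeta'\xi$ is a word of $X$. For a given $u$, at most $Nb^{2n_*}$
markers occur in any $\zeta u\zeta'$. So some $\xi$ is absent from at least
half of the words $\zeta u\zeta'$ in each family. We keep these and set aside
one block $\beta_0$ of the first family.

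The remaining families $U$ and $W$ are disjoint, with
$|U|\ge e^{N(h-\epsilon)}$ and $|W|\ge e^{N(h'-\epsilon)}$. Averages along
blocks are within $\epsilon$ of their targets, for any continuation.
Concatenations of $\beta_0$ and blocks of $U$ lie in $X$. In any
concatenation of blocks, $\xi$ occurs only at the block starts.

For $\beta\in U\cup W$ choose a smooth $0\le\psi_\beta\le1$ that equals $1$
on $[\beta\xi]$ and is supported inside $[\beta]$. This is possible because
$\xi$ is not a constant word. For large $N$ these supports lie in $\{a>1\}$.
Our perturbations are
\[
\varphi_\theta+t,\qquad
\varphi_\theta=\varphi_0+\sum_\beta\theta_\beta\psi_\beta,
\quad\theta_\beta\in\mathbb R^d,
\]
with $\theta$ in a small cube $\Theta$ and $t$ in a small ball, so that all
of them lie in $\mathcal U$. The functions $\psi_\beta$ do not depend on
$\varphi_0$.

(b) Fix $t$. For the map with $\varphi_0+t$, take the point of $\Lambda$ with
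digits $\beta_0\beta_0\cdots$. By (H3) it has a bounded backward orbit along
which $a$ stays below a constant smaller than $1$. The weights $c_j^*$ of
this two-sided orbit decay geometrically in both directions,
and~(\ref{eq.sum}) gives $\sum_jc_j^*[\varphi_0(x_j^*)+t]=0$.

For large $k$ put $\rho=c^*_{kN}$. Let $k'$ be the first index with
$c^*_{-k'}\le\rho$, so that $c^*_{-k'}\asymp\rho$. Let $v$ be the last $k'$
past digits of this orbit. To each
$\omega=(\beta_{-i},\beta_i)_{i\ge1}\in W^{\mathbb N}\times U^{\mathbb N}$
associate the orbit with digits
\[
\cdots\beta_{-2}\,\beta_{-1}\,\xi\,v\;|\;\beta_0^k\,\beta_1\,\beta_2\cdots,
\]
where the bar precedes position $0$. Define
\[
c(\omega)=\sum_jc_j,\qquad
Z_\theta(\omega)=-\frac1{c(\omega)}\sum_jc_j\varphi_\theta(x_j).
\]
Constants may now depend on $t$ and $N$, but not on $k,\theta,\omega$. We
have $1\le c(\omega)\le C$. All $\psi_\beta$ vanish along $\beta_0^k$. They
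also vanish along $v$, where $a<1$ for large $k$. The weights outside these
two segments sum to at most $C\rho$. Comparing with the starred orbit
by~(\ref{eq.dist}) gives
\begin{equation}\label{eq.near}
|Z_\theta(\omega)-t|\le C\rho.
\end{equation}

(c) Let $\omega\ne\omega'$ first differ in future block $i$ and in past block
$-i'$, where one of the indices may be infinite. Put
\[
\Delta=\max\big\{e^{-iN(\chi+\epsilon)},\,e^{-i'N(\chi'+\epsilon)}\big\}.
\]
The difference $Z_\theta(\omega)-Z_\theta(\omega')$ is affine in $\theta$. We
claim that some $\theta_\beta$ has a coefficient of modulus at least
$\rho\Delta/C$.

Put $\Psi_\beta=\sum_jc_j\psi_\beta(x_j)\ge0$, and order the pair so that
$c(\omega)\le c(\omega')$. Then
\[
\frac{\Psi_\beta}{c(\omega)}-\frac{\Psi'_\beta}{c(\omega')}
\ge\frac{\Psi_\beta-\Psi'_\beta}{c(\omega')},
\]
so it suffices to bound $\Psi_\beta-\Psi_\beta'$ from below. Let $A_+$ and
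$A_-$ be the weights of $\omega$ at the starts of $\beta_i$ and
$\beta_{-i'}$, taken as zero for an infinite index. Then
$\max(A_+,A_-)\ge\rho\Delta/C$.

The two orbits share their digits from the end of $\beta_{-i'}$ to the end
$n$ of the marker in $\beta_i$, and $c_n\le(\min_Xa)^{-L}A_+$.
By~(\ref{eq.dist}), the shared negative positions contribute at most
$C\sigma^{kN}A_+$ to $|\Psi_\beta-\Psi_\beta'|$. This is below $A_+/10$ for
large $k$, and the contribution is zero if $i=\infty$.

If $A_+\ge A_-$, take $\beta=\beta_i$, so that $\psi_\beta$ vanishes on all
past blocks. From position $0$ up to the start of $\beta_i$, its values agree
on the two orbits and are $0$ or $1$. By~(\ref{eq.dist}) with $f=1$, these
positions contribute at most $C_0c_n$ in modulus, with $C_0$ independent of
$N$. The start of $\beta_i$ contributes $A_+$. The later blocks of $\omega'$
subtract at most $C_0e^{-N(\chi-\epsilon)}A_+$. For large $N$ we obtain
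$\Psi_\beta-\Psi_\beta'\ge A_+/2$.

If $A_->A_+$, take $\beta=\beta_{-i'}$, so that $\psi_\beta$ vanishes at all
$j\ge0$. The start of $\beta_{-i'}$ contributes $A_-$. The weight of
$\omega'$ at that position is at most $C_0e^{2\epsilon N}A_-$, so its earlier
blocks subtract at most $C_0e^{-N(\chi'-3\epsilon)}A_-$. Hence
$\Psi_\beta-\Psi_\beta'\ge A_-/2$ for large $N$, and the claim follows.

(d) Let $\eta$ be the uniform product measure on the sequences $\omega$.
By~(\ref{eq.eps}), $\iint\Delta^{-d}\,d\eta\,d\eta<\infty$. By (c), the set
of $\theta$ with $|Z_\theta(\omega)-Z_\theta(\omega')|\le r$ has volume at
most $C(r/\rho\Delta)^d$. Fubini's theorem and Fatou's lemma give
\begin{multline*}
\int_\Theta\liminf_{r\to0}r^{-d}\,
(\eta\times\eta)\{|Z_\theta(\omega)-Z_\theta(\omega')|\le r\}\,d\theta\\
\le C\rho^{-d}.
\end{multline*}
Before the limit, the integrand bounds, up to a constant, the squared $L^2$
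norm of the law of $Z_\theta$ averaged over balls of radius $r/2$. So for
almost every $\theta$ this law has a density $f_{k,\theta}$, and
$\int_\Theta\rho^d\|f_{k,\theta}\|_2^2\,d\theta\le C$.

A second use of Fatou's lemma shows that, for almost every $\theta$, the
quantity $\rho^d\|f_{k,\theta}\|_2^2$ is bounded along a sequence
$k\to\infty$. By the Cauchy-Schwarz inequality, $\{f_{k,\theta}>0\}$ has
volume at least $\|f_{k,\theta}\|_2^{-2}$. In view of~(\ref{eq.near}), along
this sequence it fills a fixed fraction of the ball of radius $C\rho$
around~$t$.

(e) Fix $k$ and $\theta$, and allow the constants to depend on them. Let $t'$
be a Lebesgue point of $f_{k,\theta}$ with $f_{k,\theta}(t')>0$, and consider
the map with $\varphi_\theta+t'$. For large $i$ put
\[
r=e^{-iN(\chi+\epsilon)},\qquad
i'=\Big\lceil i\,\frac{\chi+\epsilon}{\chi'-\epsilon}\Big\rceil .
\]
The set $\{|Z_\theta-t'|\le r\}$ has $\eta$-measure at least $r^d/C$. It
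therefore contains at least $r^d|U|^i|W|^{i'}/C$ different choices of the
first $i$ future and $i'$ past blocks.

Each choice fixes the digits at positions $-k''\le j<n$, with $n=(k+i)N$ and
$k''=k'+L+i'N$. By the choice of $r$ and $i'$, we have
$c_{-k''}\le Cr\le C^2c_n$. For an $\omega$ in the set, the full sum
$\sum_jc_j[\varphi_\theta(x_j)+t']$ is $O(r)$, and its part outside the fixed
positions is $O(c_n)$. So the sum over the fixed positions is $O(c_n)$.
By~(\ref{eq.dist}), the same holds for every orbit with these digits.

With conditional probability at least $1/2$, such an orbit also has
$|y_{-k''}|\le R_0$. Then $|y_n|\le C$ by~(\ref{eq.sum}), and the orbit
survives $n-n_1$ steps. Adding the probabilities of these disjoint events
gives
\[
S(n-n_1)\ge C^{-1}r^d|U|^i|W|^{i'}
e^{-iN(\lambda+\epsilon)-i'N(\lambda'+\epsilon)}.
\]
Since $S$ is monotone, $\limsup[-n^{-1}\ln S(n)]$ is at most
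\begin{equation}\label{eq.low}
\lambda-h+2\epsilon+d(\chi+\epsilon)
+\frac{\chi+\epsilon}{\chi'-\epsilon}(\lambda'-h'+2\epsilon).
\end{equation}

Let $\mathcal G_\theta$ be the set of translations $t'$ for which this bound
holds. It is Borel jointly in $(\theta,t')$, because each $S(n)$ is upper
semicontinuous in $\varphi$. Steps (d) and (e) show that, for every $t$ and
almost every $\theta$, the set $\mathcal G_\theta$ has positive upper density
at $t$. By Fubini's theorem, for almost every $\theta$ this holds at almost
every $t$. By the Lebesgue density theorem, $\mathcal G_\theta$ then has full
measure. As $\varphi_0$ was arbitrary, the bound~(\ref{eq.low}) fails only on
a negligible subset of $\mathcal U$. Countably many choices of $m,m'$ and
$\epsilon\to0$ complete the proof of~(\ref{eq.main}) and~(\ref{eq.dual}).

The criterion follows from the two formulas. The choice $(q,s)=(1,0)$
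in~(\ref{eq.dual}) gives $\gamma_r\ge\gamma_e$. If $D_a+D_s\ge d$, the pair
$(m_e,m_0)$ is allowed in~(\ref{eq.main}) and gives equality. Otherwise,
follow the curve $\mathcal P(sg-q\ell)=0$ from $(1,0)$. Pressure is
differentiable, and its derivative is the average in the maximizing
measure~\cite{bowen}. So $dq/ds=-1/D_a$ at $s=0$, and the expression
in~(\ref{eq.dual}) has derivative
\[
-\chi_e+\frac{\gamma_e-\lambda_e}{D_a}
=\frac{\chi_e}{D_a}\,(d-D_a-D_s)>0 .
\]
Hence $\gamma_r>\gamma_e$, which proves~(\ref{eq.crit}).

Two natural objections are that the leak in the example is large and that the
map is not invertible. Neither matters. By~(\ref{eq.surv}), all leaks
satisfying (H2) with the same $\Lambda$ have the same rates, and we can make
such a leak small. Let $O$ be the union of a short open arc and a small open
neighborhood of the compact null set of points that never visit this arc.
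Every orbit of $T$ meets $O$. Choose a small open neighborhood $Q\subset K$
of $\Lambda$, and a compact neighborhood $Q'$ with $Q'\cup M(Q')\subset Q$.
Put
\[
I'=\big[\{x\in O\}\cup\{|y|>R\}\cup Q\cup M^{-1}(Q)\big]\setminus Q'.
\]
An orbit avoiding $I'$ must visit $Q'$. Its next and previous points then lie
in $Q'$ too, so the orbit belongs to $\Lambda$. Since $\mu(\Lambda)=0$ and
$R$ can be large, $\mu(I')$ is as small as we wish. This proves (iv). These
leaks have complicated shapes, so there is no conflict with results on
shrinking balls.

To obtain an invertible map, add a coordinate $z$ in the unit disk with
$z\mapsto\kappa z+\frac12e^{2\pi ix}$ and small $\kappa>0$. The extended map
is a diffeomorphism onto its image. For a leak independent of $z$, all
recurrence and escape times are unchanged, and the product of $\Lambda$ with
the disk is the stable manifold of a chaotic saddle.

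In summary, we have obtained the decay rate of Poincar\'e recurrences for
almost every map of the form~(\ref{eq.map}) satisfying (H1)--(H3), together
with a necessary and sufficient condition for it to equal the escape rate.
The identification of recurrences with escape from a special
ensemble~\cite{AT} remains exact. That ensemble escapes at the rate of a
smooth one only when the attractor and the stable manifold of the saddle are
large enough to intersect.

Our proof concerns exponential rates, not prefactors, and it uses the affine
dependence on $y$. Whether the criterion holds for general smooth maps is
open. It is automatically satisfied in conservative systems, where the
natural measure has full dimension, and in invertible maps of the plane,
where both sets contain curves. This is consistent with the equal rates found
for the standard and H\'enon maps~\cite{AT}. It points to higher-dimensional
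dissipative systems with unstable dimension variability as the place where
recurrence and leak measurements can disagree.

\end{document}
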